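# Weighted $L_q(L_p)$ estimates for the fractional diffusion-wave equation from the maximal theorem alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Han, Kim and Park on the solvability of $\partial_t^\alpha u=\Delta u+f$, $0<\alpha<2$, in $L_q(L_p)$ with Muckenhoupt weights in time and space. The only non-elementary result we quote is Muckenhoupt's theorem on the scalar maximal function. The singular-integral part of the problem is handled by completing a square in an identity for the ordinary heat equation.

## 1. Introduction

### The theorem

Fix $0<\alpha<2$, $1<p,q<\infty$, $0<T<\infty$, $w_1\in A_p(\mathbb R^d)$ and $w_2\in A_q(\mathbb R)$. Here $w\in A_p$ means
$$[w]_p:=\sup_B\, w_B\,\big((w^{1-p'})_B\big)^{p-1}<\infty,$$
where $h_B$ is the average of $h$ over the ball $B$. Data and solutions are real-valued. Put
$$X=L_q\big(\mathbb R,w_2\,dt;\,L_p(\mathbb R^d,w_1\,dx)\big),\qquad \|h\|_T=\|1_{(0,T)}(t)\,h\|_X ,$$
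and let $X_T$ be the space of functions on $(0,T)\times\mathbb R^d$ with $\|h\|_T<\infty$.

Let $m=\lceil\alpha\rceil$, let $I^0$ be the identity, and for $\beta>0$ let
$$I^\beta\varphi(t)=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}\varphi(\tau)\,d\tau .$$
The Caputo derivative of a smooth function is $\partial_t^\alpha u=I^{m-\alpha}\partial_t^mu$. Call $u\in C^\infty([0,\infty)\times\mathbb R^d)$ *regular* if $u(0,\cdot)=1_{\alpha>1}\partial_tu(0,\cdot)=0$ and
$$\|u\|_{\mathbb H}:=\|u\|_T+\|u_x\|_T+\|u_{xx}\|_T+\|\partial_t^\alpha u\|_T<\infty .$$
The solution space $\mathbb H=\mathbb H^{\alpha,2}_{q,p,0}(w_2,w_1,T)$ of [HKP] consists of the limits in $X_T$ of sequences of regular functions $u_n$ that are Cauchy for $\|\cdot\|_{\mathbb H}$. For such a limit $u$, one sets $\partial_t^\alpha u=\lim\partial_t^\alpha u_n$.

**Theorem** (Han–Kim–Park [HKP]). *For every $f\in X_T$, the equation $\partial_t^\alpha u=\Delta u+f$ has a unique solution $u\in\mathbb H$. It satisfies*
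$$\|u_{xx}\|_T\le N_0\|f\|_T,\qquad \|u\|_{\mathbb H}\le N_1\|f\|_T, \tag{1}$$
*where $N_0=N_0(\alpha,d,p,q,[w_1]_p,[w_2]_q)$, and $N_1$ depends only on these quantities and $T$.*

### Known proofs

1. **Fundamental solution and sharp functions.** The proof in [HKP] imports the unweighted $L_p$ theory and pointwise bounds on derivatives of the fundamental solution from [KKL]. It proves a sharp function estimate by treating four space-time regions. It then applies weighted mixed-norm versions of the Fefferman–Stein and Hardy–Littlewood theorems. Park [Pa] extends the result to variable coefficients. Yang and Zhou [YZ] use the same scheme for nonlocal spatial operators.

2. **Local PDE estimates.** Dong and Kim [DK] (for $\alpha<1$) and Dong and Liu [DL] (for $\alpha>1$) allow rough coefficients. They start from unweighted $L_p$ theory, derive mean oscillation estimates by bootstrapping, and apply the sharp function theorem. For $\alpha<1$ and nonlocal spatial operators, Dong and Ryu [DR] carry out such an extension one variable at a time.

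3. **Operator theory.** One can combine abstract maximal regularity or operator-valued multiplier theorems ([Z]; with time weights, [CK], [FHL]) with the $\mathcal R$-sectoriality of $-\Delta$ and the boundedness of the Riesz transforms on $L_p(w_1)$. This deduction is brief, but the quoted theorems carry the difficulty. They rest on harmonic analysis in UMD spaces and on weighted Calderón–Zygmund theory.

### What is new

The contribution of this paper is the proof. It treats all $\alpha\in(0,2)$, all exponents and all weights at once. It needs no unweighted $L_p$ theory, space-time fundamental solution, sharp function or stopping time. It quotes no singular integral, multiplier, Littlewood–Paley or extrapolation theorem.

The argument runs as follows.

* Given $f$ and a test function $g$, we construct majorants $a\ge|f|$ and $b\ge|g|$ of comparable norms that dominate their own averages (§2).
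* An energy inequality for the heat flow bounds weighted square integrals of $\nabla e^{s\Delta}f$ and $\nabla e^{s\Delta}g$ by $\iint ab$ (§3).
* We write $\iint g\,u_{x^ix^j}$ as a pairing of these two gradients through absolutely integrable kernels. The inequality $2\xi\eta\le\xi^2+\eta^2$ then gives $|\iint g\,u_{x^ix^j}|\le N\iint ab$ (§§4–5).

The individual devices have known sources, and we prove each in the form needed. Section 2 uses Rubio de Francia's iteration and extrapolation argument [R], [CMP]. Lemma 3 is a heat-flow version of the Bellman function argument of Bañuelos and Osękowski [BO, estimate (1.6)]. The use of heat extensions follows Petermichl and Volberg [PV]. Lemma 5 is classical; see [Po]. Pairing spatial square functions with averaging operators in time is in the spirit of [KW] and [GV].

### The quoted result

Let $M$ be the uncentered Hardy–Littlewood maximal operator over balls.

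**Muckenhoupt's theorem** ([M]; see also [G, §§7.1–7.2]). *Let $1<p<\infty$ and $w\in A_p(\mathbb R^n)$.*

* **(M1)** *$M$ is bounded on $L_p(w)$.*
* **(M2)** *$w\in A_{p/r}$ for some $r\in(1,p)$, and hence for every smaller $r>1$.*

*The norm of $M$, the number $r$ and the bound for $[w]_{p/r}$ depend only on $n$, $p$ and an upper bound for $[w]_p$.*

We also use the elementary inequality
$$|\phi|*|h|\le\|\phi^*\|_{L_1}\,Mh\qquad\text{if $|\phi|\le\phi^*$ and $\phi^*$ is radial and nonincreasing.} \tag{2}$$
It follows by writing $\phi^*$ as a superposition of indicators of balls.

The constants $N$, $A$ and $r$ below depend only on $\alpha,d,p,q,[w_1]_p,[w_2]_q$. In particular, they do not depend on $T$.

## 2. Majorants

Write $M_t$ and $M_x$ for the maximal operators in $t$ and in $x$. Let $S$ be $M$ or $M_t+M_x$, and suppose that $S$ has norm at most $L$ on a weighted, possibly mixed-norm, Lebesgue space $Y$. For nonzero $h\ge0$ in $Y$, put
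$$Rh=\sum_{n\ge0}(2L)^{-n}S^nh .$$
This function is positive everywhere, and sublinearity of $S$ gives
$$h\le Rh,\qquad \|Rh\|_Y\le2\|h\|_Y,\qquad S(Rh)\le2L\,Rh. \tag{3}$$

**Lemma 1.** *The operators $M_x$ and $M_t$ are bounded on $X$, with norms at most $N$.*

*Proof.* For $M_x$, apply (M1) at each $t$. For $M_t$, let $\|h\|_X=1$ and put
$$\phi(t)=\|h(t,\cdot)\|_{L_p(w_1)},\qquad \Phi(t)=\|M_th(t,\cdot)\|_{L_p(w_1)} .$$
Let $\psi\ge0$ have norm one in $L_{q'}(w_2^{1-q'})$, and note that $w_2^{1-q'}\in A_{q'}$. By (M1) and (3), there are positive functions $a\ge\phi$ and $b\ge\psi$ on $\mathbb R$ with $\int ab\le4$, $Ma\le Aa$ and $Mb\le Ab$.

On any interval $J$ we have $a\ge a_J/A$ and $b\ge b_J/A$. So $\omega=a^{1-p}b$ satisfies
$$\omega_J\le A^{p-1}a_J^{1-p}b_J,\qquad \big((\omega^{1-p'})_J\big)^{p-1}\le A\,a_J^{p-1}b_J^{-1}.$$
Thus $[\omega]_p\le A^p$. Applying (M1) at each $x$ and using Fubini's theorem,
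$$\int\Phi^p\omega\le N\int\phi^p\omega\le N\int ab .$$
By Hölder's inequality,
$$\int\Phi\psi\le\int\Phi b\le\Big(\int\Phi^p\omega\Big)^{1/p}\Big(\int ab\Big)^{1/p'}\le N.$$
Take the supremum over $\psi$. ∎

Let $X'=L_{q'}(w_2^{1-q'};L_{p'}(w_1^{1-p'}))$ be the dual of $X$ under the pairing $\iint fg\,dx\,dt$.

**Lemma 2.** *There are $r>1$ and $A$ with the following property. If $\|f\|_X=\|g\|_{X'}=1$, then there are positive functions $a\ge|f|$ and $b\ge|g|$ on $\mathbb R^{1+d}$ such that $\iint ab\le4$ and*
$$M_th+M_xh\le Ah\qquad\text{for }h=a,\ b,\ a^r,\ b^r. \tag{4}$$

*Proof.* Choose one $r$ for which (M2) holds for all four weights in $X$ and $X'$. By Lemma 1, $S=M_t+M_x$ is bounded on $Y=L_{q/r}(w_2;L_{p/r}(w_1))$. Put $a=(R|f|^r)^{1/r}$. By (3), we have $a\ge|f|$ and $\|a\|_X\le2$, and (4) holds for $a^r$. Jensen's inequality gives (4) for $a$, after enlarging $A$. Construct $b$ from $g$ in the same way. Then $\iint ab\le\|a\|_X\|b\|_{X'}\le4$. ∎

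## 3. An energy inequality for the heat flow

Let $P_s=e^{s\Delta}$ be convolution in $x$ with $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. The variable $s$ is auxiliary and is not the time in the equation.

**Lemma 3.** *Let $0<\theta<1$, let $\varphi\in C_c^\infty(\mathbb R^d)$, and let $v:\mathbb R^d\to(0,\infty)$ be measurable. Then*
$$\int_0^\infty\!\!\int|\nabla P_s\varphi|^2\,(P_sv)^{-\theta}\,dx\,ds\le\frac{1+\theta}{2(1-\theta)}\int\varphi^2v^{-\theta}\,dx .$$

*Proof.* Suppose first that $v$ lies between two positive constants. Put $F=P_s\varphi$, $V=P_sv$ and $Z=F\nabla V/V$. Since $F$ and $V$ solve the heat equation,
$$\begin{aligned}
V^\theta(\Delta-\partial_s)\big(F^2V^{-\theta}\big)
&=2|\nabla F|^2-4\theta\,\nabla F\cdot Z+\theta(1+\theta)|Z|^2\\
&=\frac{2(1-\theta)}{1+\theta}|\nabla F|^2+\theta(1+\theta)\Big|Z-\frac{2\nabla F}{1+\theta}\Big|^2 .
\end{aligned}$$
Locally uniformly in $s>0$, the function $F$ is Schwartz in $x$ and $V^{-\theta}$ is bounded together with its derivatives. So the Laplacian term integrates to zero, and
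$$\frac{2(1-\theta)}{1+\theta}\int|\nabla F|^2V^{-\theta}\,dx\le-\frac d{ds}\int F^2V^{-\theta}\,dx .$$
The integral $\int F^2V^{-\theta}dx$ is nonnegative and tends to $\int\varphi^2v^{-\theta}dx$ as $s\downarrow0$. Integrating in $s$ proves the claim.

For general $v$, apply this case to $\min(v,n)+\delta$, whose heat extension is at most $P_sv+\delta$. Let $n\to\infty$ by dominated convergence on the right. Then let $\delta\downarrow0$ by monotone convergence on both sides. ∎

Put $\rho_s(x)=s^{-d/2}(1+|x|/\sqrt s)^{-d-1}$. Convolution with $\rho_s$ is always in $x$.

**Lemma 4.** *Let $a,b$ be positive and a.e. finite on $\mathbb R^d$, with $M(a^r)\le Aa^r$ and $Mb\le Ab$, where $r>1$. If $\varphi\in C_c^\infty(\mathbb R^d)$ and $|\varphi|\le a$, then*
$$\int_0^\infty\!\!\int|\nabla P_s\varphi|^2\,\frac{\rho_s*b}{a}\,dx\,ds\le N(d,r,A)\int ab\,dx .$$

*Proof.* The triangle inequality gives $\rho_s(x-z)\le(1+|x-y|/\sqrt s)^{d+1}\rho_s(y-z)$. By (2), $\rho_s*b\le Nb$. Hence
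$$(\rho_s*b)(x)\le N\,(1+|x-y|/\sqrt s)^{d+1}\,b(y).$$
Put $v=(a/b)^r$. Raise the last inequality to the power $r$, multiply by $G_s(x-y)v(y)$, and integrate in $y$. Using (2) again, we get
$$(\rho_s*b)(x)^r\,P_sv(x)\le N\int G_s(x-y)\Big(1+\frac{|x-y|}{\sqrt s}\Big)^{r(d+1)}a(y)^r\,dy\le N\,a(x)^r .$$
Thus $(\rho_s*b)/a\le N(P_sv)^{-1/r}$. Apply Lemma 3 with $\theta=1/r$, and note that $\varphi^2v^{-1/r}=\varphi^2b/a\le ab$. ∎

## 4. The solution formula

Define the entire function $E$ and the kernel $k$ by
$$E(y)=\sum_{n\ge0}\frac{(-y)^n}{\Gamma(\alpha n+\alpha)},\qquad k(t,\mu)=t^{\alpha-1}E(\mu t^\alpha)\quad(t>0,\ \mu\ge0).$$
Let $h\in C[0,T]$, and let $\varphi\in C^\infty[0,T]$ satisfy $\varphi(0)=1_{\alpha>1}\varphi'(0)=0$. Both may be complex-valued. Then
$$\partial_t^\alpha\varphi+\mu\varphi=h\iff(1+\mu I^\alpha)\varphi=I^\alpha h\iff\varphi(t)=\int_0^tk(t-\tau,\mu)h(\tau)\,d\tau. \tag{5}$$
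The first equivalence holds because $I^\alpha\partial_t^\alpha\varphi=I^m\varphi^{(m)}=\varphi$, and because $I^\alpha$ is injective (as $I^{m-\alpha}I^\alpha=I^m$). The second is the Neumann series $(1+\mu I^\alpha)^{-1}=\sum_n(-\mu)^nI^{\alpha n}$. It converges on $C[0,T]$ since $\|I^\beta\|\le T^\beta/\Gamma(\beta+1)$.

**Lemma 5.** *For $y\ge0$ and $n\ge0$, we have $|E^{(n)}(y)|\le N(\alpha,n)\,(1+y)^{-n-2}$.*

*Proof.* Since $\alpha<2$, we can choose $\vartheta\in(\pi/2,\pi)$ with $\alpha\vartheta<\pi$. Let $\mathcal C$ be the boundary of $\{|z|>1,\ |\arg z|<\vartheta\}$, oriented upwards. The function $e^z$ decays exponentially along $\mathcal C$, and
$$|z^\alpha+y|\ge\cos(\alpha\vartheta/2)\,(|z|^\alpha+y)\ge\cos(\alpha\vartheta/2)\,(1+y)\qquad(z\in\mathcal C,\ y\ge0).$$
Hankel's formula for the Gamma function reads $1/\Gamma(\beta)=\frac1{2\pi i}\int_{\mathcal C}e^zz^{-\beta}dz$. Summing a geometric series and then integrating by parts, we obtain for $0\le y<1$
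$$E(y)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^z}{z^\alpha+y}\,dz=\frac\alpha{2\pi i}\int_{\mathcal C}\frac{z^{\alpha-1}e^z}{(z^\alpha+y)^2}\,dz .$$
By analyticity this holds for all $y\ge0$. Differentiate the last integral $n$ times in $y$ and use the lower bound for $|z^\alpha+y|$. ∎

Fix $0\le\eta\in C_c^\infty((1,2))$ with $\int\eta(\sigma)e^{-2\sigma}d\sigma=1$. Then
$$\int_0^\infty|\xi|^2\eta(s|\xi|^2)\,e^{-2s|\xi|^2}\,ds=1\qquad(\xi\ne0). \tag{6}$$
A hat denotes the Fourier transform in $x$. For $s>0$, define $K_s(t,x)$ to be zero for $t\le0$, and for $t>0$ by
$$\widehat{K_s}(t,\xi)=|\xi|^2\eta(s|\xi|^2)\,k(t,|\xi|^2).$$

**Lemma 6.** *For measurable $h\ge0$ on $\mathbb R^{1+d}$, all $z\in\mathbb R^{1+d}$, all $s>0$ and either sign,*
$$\int_{\mathbb R^{1+d}}|K_s(z')|\,h(z\pm z')\,dz'\le N\,(\rho_s*M_th)(z).$$

*Proof.* For $t>0$ put $\lambda=t^\alpha/s$. Then
$$\widehat{K_s}(t,\xi)=s^{-1}t^{\alpha-1}H_\lambda(\sqrt s\,\xi),\qquad H_\lambda(\xi)=|\xi|^2\eta(|\xi|^2)E(\lambda|\xi|^2).$$
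The function $H_\lambda$ is supported in $\{1\le|\xi|^2\le2\}$. Each of its derivatives is a finite sum of terms $\lambda^nE^{(n)}(\lambda|\xi|^2)$ multiplied by fixed smooth functions. By Lemma 5, each derivative is therefore $O((1+\lambda)^{-2})$.

Integration by parts now bounds the inverse Fourier transform of $H_\lambda$ by $N(1+\lambda)^{-2}(1+|x|)^{-d-1}$. Rescaling gives
$$|K_s(t,x)|\le N\,s^{-1/\alpha}\kappa(s^{-1/\alpha}t)\,\rho_s(x),\qquad \kappa(t)=1_{t>0}\,\frac{t^{\alpha-1}}{(1+t^\alpha)^2}.$$
Finally, $\kappa(t)\le\min\{|t|^{\alpha/2-1},|t|^{-\alpha-1}\}$, which is integrable and decreasing in $|t|$. Apply (2) in the variable $t$. ∎

## 5. Proof of the theorem

**Step 1: second derivatives.** Let $u$ be regular and vanish for large $|x|$. Put $f=\partial_t^\alpha u-\Delta u$ for $0<t<T$, and $f=0$ for all other $t$. Then $f$ is bounded, has bounded support, and is smooth in $x$. By (5),
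$$\hat u(t,\xi)=\int_0^tk(t-\tau,|\xi|^2)\,\hat f(\tau,\xi)\,d\tau\qquad(0<t<T). \tag{7}$$
If $f=0$, then $u=0$ for $0<t<T$. So we may assume $\|f\|_X=1$. Take $g\in C_c^\infty((0,T)\times\mathbb R^d)$ with $\|g\|_{X'}=1$, and let $a,b$ be given by Lemma 2.

By Parseval's identity in $x$,
$$\iint g\,u_{x^ix^j}=-\frac1{(2\pi)^d}\int_0^T\!\!\int_0^t\!\!\int\xi_i\xi_j\,k(t-\tau,|\xi|^2)\,\hat f(\tau,\xi)\,\overline{\hat g(t,\xi)}\,d\xi\,d\tau\,dt .$$
The integral converges absolutely, because $|k(t,\mu)|\le Nt^{\alpha-1}$. So we may insert (6), whose integrand is nonnegative, and integrate in $s$ last. Give one factor $e^{-s|\xi|^2}$ to $\hat f$ and the other to $\hat g$. Parseval's identity then yields
$$\iint g\,u_{x^ix^j}=-\int_0^\infty\!\!\iint K_s(z-z')\,D_iP_sf(z')\,D_jP_sg(z)\,dz'\,dz\,ds, \tag{8}$$
where $z$ and $z'$ range over $\mathbb R^{1+d}$. In (8), use
$$2\,|\nabla P_sf(z')|\,|\nabla P_sg(z)|\le|\nabla P_sf(z')|^2\,\frac{b(z)}{a(z')}+|\nabla P_sg(z)|^2\,\frac{a(z')}{b(z)} .$$
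Integrate the first term in $z$ and the second in $z'$ against $|K_s(z-z')|$. Lemma 6 and (4) give
$$\Big|\iint g\,u_{x^ix^j}\Big|\le N\int_{\mathbb R}\int_0^\infty\!\!\int_{\mathbb R^d}\Big(|\nabla P_sf|^2\,\frac{\rho_s*b}{a}+|\nabla P_sg|^2\,\frac{\rho_s*a}{b}\Big)\,dx\,ds\,dt .$$
By (4), Lemma 4 applies to both terms for almost every $t$, with $a$ and $b$ interchanged in the second. Hence
$$\Big|\iint g\,u_{x^ix^j}\Big|\le N\iint ab\le4N.$$
Test functions are dense in the dual of $X_T$. Taking the supremum over $g$ therefore gives $\|u_{xx}\|_T\le N_0\|f\|_T$, with $N_0$ independent of $T$.

**Step 2: the remaining terms.** Let $u$ be as in Step 1. The equation gives $\|\partial_t^\alpha u\|_T\le N\|f\|_T$. We also have
$$u=I^\alpha\partial_t^\alpha u,\qquad \nabla u=\nabla P_1u-\int_0^1\nabla P_s\Delta u\,ds .$$
On $(0,T)$ we have $t^{\alpha-1}\le T^{\alpha/2}t^{\alpha/2-1}$, and the right side is decreasing. Also, (2) gives $|\nabla P_sh|\le Ns^{-1/2}M_xh$. Hence, by (2), for $0<t<T$,
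$$|u|\le NT^\alpha M_t\big(1_{(0,T)}\partial_t^\alpha u\big),\qquad |u_x|\le N\,(M_xu+M_x\Delta u).$$
Lemma 1 now gives the second estimate in (1).

**Step 3: general $u$, and uniqueness.** Let $u$ be regular, and let $\zeta\in C_c^\infty(\mathbb R^d)$ equal one near the origin. By the product rule and dominated convergence, $\zeta(x/n)u\to u$ in the norm $\|\cdot\|_{\mathbb H}$. So (1), with $f=\partial_t^\alpha u-\Delta u$, holds for all regular $u$. By the definition of $\mathbb H$, it passes to every $u\in\mathbb H$. Applying it to the difference of two solutions proves uniqueness.

**Step 4: existence.** First let $f\in C_c^\infty((0,T)\times\mathbb R^d)$, extended by zero. Define $u$ by
$$\hat u(t,\xi)=\int_0^\infty\tau^{\alpha-1}E(\tau^\alpha|\xi|^2)\,\hat f(t-\tau,\xi)\,d\tau .$$
Only $0<\tau<t$ contributes, and all derivatives of $E$ are bounded on $[0,\infty)$ by Lemma 5. Differentiating under the integral shows that $t\mapsto u(t,\cdot)$ is a smooth function with values in the Schwartz class. It vanishes near $t=0$.

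Moreover $\|u\|_{\mathbb H}<\infty$, because by Lemma 1
$$1_{(0,T)}(t)\,(1+|x|)^{-d}\le N\,M_x1_{(0,T)\times B_1}\in X .$$
Thus $u$ is regular, and it solves the equation by (5).

For general $f\in X_T$, choose $f_n\in C_c^\infty((0,T)\times\mathbb R^d)$ converging to $f$ in $X_T$. By (1), the corresponding regular solutions $u_n$ are Cauchy for $\|\cdot\|_{\mathbb H}$. Their limit belongs to $\mathbb H$ by definition, and it satisfies $\partial_t^\alpha u=\Delta u+f$. ∎
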